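\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Single-mode nonlinear scattering at arbitrary intensity]{Scattering at arbitrary intensity for the focusing nonlinear Helmholtz equation in single-mode waveguides and gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary scattering problem for the equation
\[
-\Delta u+V(x)u-\lambda u=Q(x)|u|^{p-2}u
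\]
in dimension $N\ge2$, posed in a cavity fed by a waveguide or above a periodic reflection grating. Here $p$ is any superlinear, subcritical exponent and $Q\ge 0$, so that focusing Kerr media in two and three dimensions are included. Assuming that exactly one mode propagates, we prove that the problem has a solution for every amplitude of the incident wave. No smallness, absorption, nontrapping or genericity condition is imposed. If the structure has a mirror symmetry, then every nonzero incident wave, however weak, gives rise to infinitely many solutions, and their energies are unbounded. The proofs rest on a variational principle in which the guide is closed by a movable mirror under constant pressure.
\end{abstract}

\maketitle

\section{Introduction and main results}

Time-harmonic waves in a medium whose refractive index depends on the intensity are described by nonlinear Helmholtz equations of the form
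\begin{equation}\label{eq:nlh}
-\Delta u+V(x)u-\lambda u=Q(x)|u|^{p-2}u,
\end{equation}
where $p>2$ and $\lambda$ lies inside the essential spectrum of $-\Delta+V$. The most important case is that of a focusing Kerr medium, $p=4$ and $Q\ge0$, see e.g.\ \cite{BFT}. In the scattering problem one prescribes an incident wave and requires the rest of the field to be outgoing. The first question about this model is whether a solution exists for every intensity of the incident wave.

For small incident waves, solutions have been obtained by perturbation arguments in many geometries, see \cite{Gu,Ja,WZ,GKM,AGL}, and \cite{SY} for layered media. The only existence theorem known to us for a lossless power nonlinearity and large waves in higher dimensions is due to Chen, Ev\'equoz and Weth \cite{CEW}. It is based on a priori bounds and degree theory in $\R^N$, and it requires that $Q\le0$ and that the diameter of the support of $Q$ be below an explicit multiple of the wavelength. For focusing media they obtain an unbounded branch of solutions, which might however blow up at a finite incident amplitude. Variational methods do produce large solutions of the focusing equation, but these are either standing waves whose incident part is not prescribed \cite{EW14,EW15}, or solutions of problems in which the radiation condition is replaced by a self-adjoint boundary condition \cite{Se}. The radiation condition itself is not self-adjoint, and it destroys the usual variational structure.

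In this paper we answer the existence question for focusing structures with one open channel. There are two standard examples, a cavity fed by a single-mode waveguide and a reflection grating of subwavelength period. We shall also see that in this setting the set of solutions can be unbounded for every incident wave, so that the question cannot be decided by a priori bounds for all solutions.

Both examples are covered by the following notation. Let $N\ge2$ and $2<p<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Equivalently,
\[
\nu:=\frac{N(p-2)}{2p}\in(0,1).
\]
Let $M$ be either $\R^{N-1}$ or a flat torus of dimension $N-1$, and write $x=(y,z)\in M\times\R$. We fix a Bloch vector $\alpha\in\R^{N-1}\times\{0\}$, which is zero in the case of a waveguide, and we put $\nabla_\alpha=\nabla+i\alpha$ and $\Delta_\alpha=\nabla_\alpha\cdot\nabla_\alpha$. After the factor $e^{i\alpha\cdot x}$ has been split off, \eqref{eq:nlh} with Dirichlet conditions becomes
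\begin{equation}\label{eq:main}
-\Delta_\alpha u+V(x)u-\lambda u=Q(x)|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Our assumptions are the following. The third one is only used in Theorem~\ref{thm:mult}.
\begin{itemize}
\item[(A1)] $\Omega\subset M\times\R$ is open and connected, $\Omega\cap\{z<1\}$ is bounded, and $\Omega_+:=\Omega\cap\{z>0\}=\omega\times(0,\infty)$ with a nonempty open set $\omega\subset M$. The functions $V,Q\in L^\infty(\Omega)$ are real and vanish on $\Omega_+$. Moreover $Q\ge0$, and $Q$ is bounded below by a positive constant on some ball in $\Omega$.
\item[(A2)] $\mu_1<\lambda<\mu_2$, where $\mu_1\le\mu_2\le\dots$ are the eigenvalues, repeated according to multiplicity, of the form $\int_\omega|\nabla_\alpha\phi|^2\,dy$ on $H^1_0(\omega)$. We let $\phi_1$ be an $L^2$-normalized eigenfunction for $\mu_1$, and we put $k=\sqrt{\lambda-\mu_1}$.
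\item[(A3)] The reflection $\sigma(x)=(-x_1,x_2,\dots,x_N)$ is well defined on $M\times\R$, and it leaves $\Omega$, $V$, $Q$, $\alpha$ and $\phi_1$ invariant.
\end{itemize}
The invariance of $\phi_1$ is automatic if $\alpha=0$, since then $\phi_1$ is a multiple of $|\phi_1|$. We call $u:\Omega\to\C$ a \emph{scattering solution with incident amplitude} $a\in\C$ if $\chi(z)u\in H^1_0(\Omega)$ for all $\chi\in C_c^\infty(\R)$, the equation in \eqref{eq:main} holds in the sense of distributions, and
\[
u-\bigl(ae^{-ikz}+be^{ikz}\bigr)\phi_1(y)\in H^1(\Omega_+)\qquad\text{for some }b\in\C .
\]
The size of a solution will be measured by its nonlinear energy
\[
\cE(u):=\int_\Omega Q|u|^p\,dx .
\]

\begin{theorem}\label{thm:ex}
Suppose that $N\ge2$, $2<p<2^*$, and that $(A1)$ and $(A2)$ hold. Then, for every $a\in\C$, problem \eqref{eq:main} has a scattering solution $u$ with incident amplitude $a$ such that
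\[
\cE(u)\le C\Bigl(|a|^2+|a|^{\frac{2}{1-\nu}}\Bigr).
\]
The constant $C$ does not depend on $a$.
\end{theorem}

\begin{theorem}\label{thm:mult}
Suppose in addition that $(A3)$ holds, and let $a\neq0$. Then \eqref{eq:main} has infinitely many scattering solutions with incident amplitude $a$. More precisely, there is a constant $C>1$ such that for every sufficiently large $L$ one of these solutions satisfies $L\le\cE(u)\le CL$.
\end{theorem}

As an example, let $N=2$ and $p=4$. Then \eqref{eq:nlh} is the time-harmonic Maxwell system for a Kerr medium in TE polarization. Consider a focusing Kerr grating of period $\ell$ on a perfectly conducting surface with the same period, illuminated by a plane wave $e^{i\kappa(y\sin\vartheta-z\cos\vartheta)}$, $|\vartheta|<\frac\pi2$. Here $\omega=M=\R/\ell\mathbb Z$, $\lambda=\kappa^2$, $\alpha=(\kappa\sin\vartheta,0)$, and $(A2)$ is the subwavelength condition
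\[
\kappa\ell\,(1+|\sin\vartheta|)<2\pi .
\]
Under this condition, the diffraction problem is solvable at every intensity. At normal incidence on a mirror-symmetric grating, it has infinitely many solutions at every positive intensity. We stress that $\partial\Omega$, $V$ and $Q$ need no regularity, and that the linear problem may have trapped modes.

Let us describe the method. Since only one mode propagates, conservation of flux gives $|b|=|a|$. The propagating part of a solution is therefore a standing wave, with a node at some unknown position $z=s$. We put a mirror at this position which acts on the propagating mode only, in the manner of the sliding short circuit of microwave measurements \cite{Sl}. The closed problem has an even action functional $J_s$, and at a critical point the radiation pressure $-\partial_sJ_s$ equals $2k^2|a|^2$. Hence scattering solutions of prescribed amplitude are obtained from critical points of
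\begin{equation}\label{eq:piston}
(s,u)\mapsto J_s(u)+2k^2|a|^2s
\end{equation}
with respect to both variables. The difficulty is that the mirror may be pushed to the end of its range $s\ge1$, and then the amplitude is not the prescribed one. We exclude this by comparing two growth rates. Pulling the mirror back creates $d$ negative directions at an energy cost of order $d$. On the other hand, a critical point of $J_1$ with Morse index $d$ has energy at least of order $d^{1/\nu}$, and $1/\nu>1$ precisely in the subcritical range. For Theorem~\ref{thm:mult} we use a linking which is equivariant under separate sign changes of the even and odd parts of $u$. It yields bounds for the Morse index from both sides. The lower bound again keeps the mirror free, while the upper bound shows that the energy is stored in the medium and not in the last term of \eqref{eq:piston}.

The use of lower Morse index bounds together with semiclassical eigenvalue estimates goes back to Bahri and Lions \cite{BL} and Tanaka \cite{Ta}. A functional similar to \eqref{eq:piston}, with the frequency in place of $s$, was used by Hirata and Tanaka \cite{HT} for solutions of prescribed mass. For that problem on bounded domains, Wang and Chang \cite{WC} have recently combined a Galerkin scheme with an upper energy bound and a lower Morse index bound in order to recover the constraint. Our proof of Theorem~\ref{thm:ex} has these ingredients in common with their work.

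Three questions are not answered by our results. First, we do not treat two or more open channels. In particular, existence for every incident wave remains open for transmission gratings and for a compactly supported focusing medium in $\R^N$. Second, we do not know whether Theorem~\ref{thm:mult} holds without $(A3)$. Third, we make no claim on the dynamical stability of the solutions.

We also mention related work on multiple responses. The coexistence of several solutions for weak incident waves, near a trapped mode which is protected by a symmetry, has been found in numerical and coupled-mode studies of Kerr gratings \cite{YL,KBI,CKYB}. A similar effect was analyzed by Shipman and Venakides \cite{SV} in an exactly solvable model. In Theorem~\ref{thm:mult}, the frequency need not be close to that of a linear trapped mode.

The remaining sections are arranged as follows. In Section~\ref{sec:prelim} we introduce the closed problem and relate it to the scattering problem. Section~\ref{sec:bounds} contains two estimates of semiclassical type. In Section~\ref{sec:apriori} we define a version of \eqref{eq:piston} and prove a priori bounds for its Galerkin approximations at bounded levels. Theorems~\ref{thm:ex} and~\ref{thm:mult} are proved in Section~\ref{sec:proofs}. The finite-dimensional critical point theorem which is needed there is stated and proved in the appendix.

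\section{Notation and preliminary results}\label{sec:prelim}

From now on we assume $(A1)$ and $(A2)$. Function spaces consist of complex-valued functions, but they are regarded as vector spaces over $\R$. The letters $c,C$ denote positive constants which may change from line to line. We put $\Omega_-=\Omega\cap\{z<0\}$ and $\Omega_1=\Omega\cap\{z<1\}$, and we write $\|\cdot\|$ for the norm of $H^1(\Omega)$ and $|\cdot|_r$ for the norm of $L^r(\Omega_1)$.

For $u\in H^1_0(\Omega)$ we define $w_u\in H^1(0,\infty)$ and $u^\perp\in H^1(\Omega_+)$ by
\[
w_u(z)=\int_\omega u(y,z)\overline{\phi_1(y)}\,dy,\qquad u^\perp=u-w_u\phi_1 .
\]
We also set
\begin{align*}
q(u,v)={}&\re\int_{\Omega_-}\bigl(\nabla_\alpha u\cdot\overline{\nabla_\alpha v}+(V-\lambda)u\bar v\bigr)\,dx\\
&+\re\int_{\Omega_+}\bigl(\nabla_\alpha u^\perp\cdot\overline{\nabla_\alpha v^\perp}-\lambda u^\perp\overline{v^\perp}\bigr)\,dx .
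\end{align*}
Since $\phi_1$ is an eigenfunction, we have
\begin{equation}\label{eq:split}
\re\int_\Omega\bigl(\nabla_\alpha u\cdot\overline{\nabla_\alpha v}+(V-\lambda)u\bar v\bigr)\,dx
=q(u,v)+\re\int_0^\infty\bigl(w_u'\overline{w_v'}-k^2w_u\overline{w_v}\bigr)\,dz
\end{equation}
for $u,v\in H^1_0(\Omega)$. We shall work in the Hilbert space
\[
H=\{u\in H^1_0(\Omega):\ w_u=0\text{ on }[1,\infty)\}.
\]
A mirror at $z=s$ is described by rescaling the propagating mode from $[0,s]$ to $[0,1]$. For $s>0$ and $u,v\in H$ we therefore define
\begin{align*}
q_s(u,v)&=q(u,v)+\re\int_0^1\Bigl(\frac1s\,w_u'\overline{w_v'}-k^2s\,w_u\overline{w_v}\Bigr)\,dz,\\
J_s(u)&=\frac12q_s(u,u)-\frac1p\cE(u),\\
\cP_s(u)&=-2\,\partial_sJ_s(u)=\int_0^1\Bigl(\frac1{s^2}|w_u'|^2+k^2|w_u|^2\Bigr)\,dz .
\end{align*}
Since $2<p<2^*$, the map $(s,u)\mapsto J_s(u)$ is of class $C^2$. We have $\int_{\Omega_+}|\nabla_\alpha u^\perp|^2\ge\mu_2\int_{\Omega_+}|u^\perp|^2$ and $0<\lambda<\mu_2$, so the second integral in $q(u,u)$ controls $\|u^\perp\|^2_{H^1(\Omega_+)}$. Consequently, for every $S\ge1$ there are $c_S,C_S>0$ with
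\begin{equation}\label{eq:garding}
q_s(u,u)\ge c_S\|u\|^2-C_S|u|_2^2\qquad\text{for }u\in H,\ 1\le s\le S .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $s\ge1$, $u\in H$ and $f\in L^{p'}(\Omega)$ with $f=0$ on $\Omega_+$. Suppose that $q_s(u,v)=\re\int_\Omega f\bar v\,dx$ for all $v\in H$. Then we have:
\begin{itemize}
\item[(a)] There is $A\in\C$ such that $w_u(z)=A\sin(ks(1-z))$ on $[0,1]$, and $\cP_s(u)=k^2|A|^2$.
\item[(b)] The function $\tilde u$ given by $\tilde u=u$ in $\Omega_-$ and $\tilde u=u^\perp+A\sin(k(s-z))\phi_1$ in $\Omega_+$ satisfies $\chi(z)\tilde u\in H_0^1(\Omega)$ for $\chi\in C_c^\infty(\R)$, and
\[
-\Delta_\alpha\tilde u+V\tilde u-\lambda\tilde u=f\qquad\text{in }\Omega .
\]
\end{itemize}
In particular, if $J_s'(u)=0$ and $\cP_s(u)=4k^2|a|^2$, then there is a scattering solution with incident amplitude $a$ and with energy $\cE(u)$.
\end{lemma}

\begin{proof}
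(a) Testing with $v=\zeta(z)\phi_1(y)$, $\zeta\in C_c^\infty(0,1)$, we find that $w_u''+k^2s^2w_u=0$ in $(0,1)$. Since $w_u(1)=0$, both formulas follow.

(b) Let $W(z)=A\sin(k(s-z))$. Then $W(0)=w_u(0)$, and hence $\chi(z)(\tilde u-u)\in H_0^1(\Omega_+)\subset H^1_0(\Omega)$. Now let $\psi\in C_c^\infty(\Omega)$. We choose a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$, and we put $v=\psi-\zeta w_\psi\phi_1\in H$. Then $q(u,v)=q(u,\psi)$ and $w_v(0)=w_\psi(0)$. Integration by parts gives
\[
\int_0^\infty\bigl(W'\overline{w_\psi'}-k^2W\overline{w_\psi}\bigr)\,dz=kA\cos(ks)\,\overline{w_\psi(0)}
=\int_0^1\Bigl(\frac1s\,w_u'\overline{w_v'}-k^2s\,w_u\overline{w_v}\Bigr)\,dz .
\]
By \eqref{eq:split}, it follows that
\[
\re\int_\Omega\bigl(\nabla_\alpha\tilde u\cdot\overline{\nabla_\alpha\psi}+(V-\lambda)\tilde u\bar\psi\bigr)\,dx=q_s(u,v)=\re\int_\Omega f\bar\psi\,dx ,
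\]
which proves (b).

For the last assertion we take $f=Q|u|^{p-2}u$. Then $\tilde u$ is a scattering solution with incident amplitude $Ae^{iks}/(2i)$, and this number has modulus $|a|$. It remains to multiply $\tilde u$ by a suitable constant of modulus one.
\end{proof}

For $d\ge1$ we let $Y(d)\subset H$ be the real span of the $d$ functions
\[
1_{(0,1)}(z)\sin(\pi jz)\,\phi_1(y),\qquad j=1,\dots,d .
\]
For $v\in Y(d)$ we have $Qv=0$ and $q(v,\cdot)=0$. Hence, for all $u\in H$,
\begin{equation}\label{eq:string}
J_s''(u)[v,v]=q_s(v,v)<0\qquad\text{if }v\in Y(d)\setminus\{0\}\text{ and }ks>\pi d .
\end{equation}

Finally, we fix a cube $\cC\subset\R^N$ which contains $\Omega_1$. If $M$ is a torus, we identify $\Omega_1$ with a bounded measurable set of representatives. Functions in $H$ are extended by zero, and periodically if $M$ is a torus, so that $\|u\|_{H^1(\cC)}\le C\|u\|$. In particular, the restriction maps from $H$ to $L^2(\Omega_1)$ and $L^p(\Omega_1)$ are compact. We let $\cD_j$ denote the family of the $2^{jN}$ dyadic subcubes of $\cC$ of generation $j\ge0$, and we write $u_I$ for the mean value of $u$ over $I$. By scaling, the Poincar\'e--Sobolev inequality reads
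\begin{equation}\label{eq:poincare}
\|u-u_I\|_{L^p(I)}\le C\,2^{-j(1-\nu)}\|\nabla u\|_{L^2(I)}\qquad\text{for }I\in\cD_j .
\end{equation}

\section{Some bounds of semiclassical type}\label{sec:bounds}

We first bound the Morse index of $J_1$ by a sublinear power of the energy. The proof is the subdivision argument of Birman and Solomyak \cite{BS}, which applies in all dimensions $N\ge2$.

\begin{lemma}\label{lem:index}
There is a constant $C>0$ such that, for every $u\in H$, every subspace of $H$ on which $J_1''(u)$ is negative semidefinite has dimension at most $C(1+\cE(u))^\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:garding} we have
\[
J_1''(u)[v,v]\ge c_1\|v\|^2-\int_\cC W|v|^2\,dx,\qquad W:=\bigl(C_1+(p-1)Q|u|^{p-2}\bigr)1_{\Omega_1}.
\]
Let $r=\frac p{p-2}=\frac N{2\nu}$ and $T=1+\int_\cC W^r\,dx$, so that $T\le C(1+\cE(u))$. If $I\in\cD_j$ and $v_I=0$, then H\"older's inequality and \eqref{eq:poincare} give
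\begin{equation}\label{eq:local}
\int_IW|v|^2\,dx\le C\,2^{-2j(1-\nu)}\|W\|_{L^r(I)}\|\nabla v\|_{L^2(I)}^2 .
\end{equation}
Let $\eps>0$, and call $I\in\cD_j$ \emph{heavy} if $2^{-2j(1-\nu)}\|W\|_{L^r(I)}>\eps$. The total number of heavy cubes is at most
\[
\sum_{j\ge0}\min\Bigl\{2^{jN},\ \eps^{-r}\,T\,2^{-jN(\frac1\nu-1)}\Bigr\}\le C_\eps T^\nu ,
\]
as we see by using the first term when $2^{jN}\le T^\nu$ and the second one otherwise. Starting from $\cC$ and subdividing a cube whenever it is heavy, we obtain a partition of $\cC$ into at most $1+2^NC_\eps T^\nu$ cubes, none of which is heavy. If $v\in H$ has mean value zero on each of them, then \eqref{eq:local} yields $\int_\cC W|v|^2\le C\eps\|v\|^2$. We fix $\eps$ with $C\eps<c_1$. Then $J_1''(u)$ is positive definite on a subspace of codimension at most $CT^\nu$, and the claim follows.
\end{proof}

The next lemma is only needed for Theorem~\ref{thm:mult}. It is a version of the known estimates for nonlinear widths of Sobolev balls, and the proof uses thresholding as in \cite{DKLT}.

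\begin{lemma}\label{lem:width}
There is a constant $C>0$ such that for every $\tau\ge1$ there exist an integer $m\le C\tau^N$ and an odd continuous map $h:H\to\R^m$ with
\[
|u|_p\le\frac{\|u\|}{\tau}\qquad\text{whenever }h(u)=0 .
\]
\end{lemma}

\begin{proof}
It suffices to construct a bounded map with these properties on the unit sphere of $H$ and to extend it homogeneously of degree one. Let $\theta=1-\nu$, and choose $j_0\ge0$ with $\tau\le2^{j_0}<2\tau$. For $j>j_0$ and $I\in\cD_j$ with parent cube $I'\in\cD_{j-1}$ we put
\[
\xi_I(u)=2^{(j+j_0)\theta/2}\,|I|^{1/p}\,(u_I-u_{I'}).
\]
Since $|I|^{1/p}|u_I-u_{I'}|\le\|u-u_{I'}\|_{L^p(I')}$, it follows from \eqref{eq:poincare} that
\[
\sum_{I\in\cD_j}|\xi_I(u)|^2\le C\,2^{-(j-j_0)\theta}\|u\|^2 .
\]
Hence $\xi=(\xi_I)_I$ is a linear map $H\to\ell^2$ whose norm is bounded independently of $\tau$.

Let $\|u\|=1$, and suppose that $u_I=0$ for all $I\in\cD_{j_0}$. Then $u=\sum_{j>j_0}\sum_{I\in\cD_j}(u_I-u_{I'})1_I$ in $L^p(\cC)$, and therefore
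\[
|u|_p\le\sum_{j>j_0}2^{-(j+j_0)\theta/2}\|\xi(u)\|_{\ell^p}\le C\tau^{-\theta}\|\xi(u)\|_{\ell^\infty}^{1-2/p}.
\]
Since $1-\frac2p=\frac{2\nu}N$, the right-hand side is at most $1/\tau$ if $\|\xi(u)\|_{\ell^\infty}\le\delta:=c\,\tau^{-N/2}$, where $c>0$ is a suitable constant.

Now let $\hat\xi_I=(1-\delta/|\xi_I|)_+\,\xi_I$. For $\|u\|=1$, the sequence $\hat\xi(u)$ has at most $n$ nonzero entries, where $n\le C\delta^{-2}\le C\tau^N$ is an integer independent of $u$. As $\hat\xi$ is Lipschitz continuous with values in $\ell^2$, it is thus also Lipschitz continuous on the unit sphere with values in $\ell^1$. We choose pairwise distinct numbers $\beta_I\in(0,1)$ and define
\[
h(u)=\Bigl((u_I)_{I\in\cD_{j_0}},\ \Bigl(\sum_I\beta_I^{\,l}\,\hat\xi_I(u)\Bigr)_{0\le l<n}\Bigr).
\]
This map is odd, bounded and continuous, and it has at most $C\tau^N$ real components. If $h(u)=0$, then $\hat\xi(u)=0$, because Vandermonde matrices are invertible. Hence $\|\xi(u)\|_{\ell^\infty}\le\delta$ and $|u|_p\le1/\tau$.
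\end{proof}

\section{A priori bounds for the problem with a movable mirror}\label{sec:apriori}

Let $a\ne0$ and $P:=4k^2|a|^2$. We build the constraint $s\ge1$ into \eqref{eq:piston} by writing $s=1+t^2$. Given a level $E>0$, we choose a smooth \emph{bounded} function $s:\R\to[1,\infty)$ such that
\[
s(t)=1+t^2\qquad\text{whenever }\ \tfrac P2(1+t^2)\le E+1 ,
\]
and we consider the $C^2$-functional
\begin{equation}\label{eq:Phi}
\Phi:\R\times H\to\R,\qquad\Phi(t,u)=J_{s(t)}(u)+\frac P2(1+t^2).
\end{equation}
It satisfies the identity
\begin{equation}\label{eq:nehari}
\Phi(t,u)-\frac12\partial_u\Phi(t,u)[u]=\Bigl(\frac12-\frac1p\Bigr)\cE(u)+\frac P2(1+t^2).
\end{equation}
Let $H_1\subset H_2\subset\dots$ be finite-dimensional subspaces of $H$ whose union is dense, and let $\Phi_n$ be the restriction of $\Phi$ to $\R\times H_n$. At a critical point of a $C^2$-function on a finite-dimensional space, we denote by $m^*$ the number of nonpositive eigenvalues of the Hessian.

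\begin{proposition}\label{prop:bound}
There exist $n_0$ and $R>0$ such that $\|\nabla\Phi_n(t,u)\|\ge1$ for all $n\ge n_0$ and all $(t,u)\in\R\times H_n$ with $\Phi(t,u)\le E+1$ and $|t|+\|u\|\ge R$.
\end{proposition}

\begin{proof}
Otherwise there are $n_i\to\infty$ and $(t_i,u_i)\in\R\times H_{n_i}$ such that $|t_i|+\|u_i\|\to\infty$, $\Phi(t_i,u_i)\le E+1$ and $\|\nabla\Phi_{n_i}(t_i,u_i)\|<1$. By \eqref{eq:nehari},
\begin{equation}\label{eq:small}
\cE(u_i)+t_i^2\le C(1+\|u_i\|).
\end{equation}
Hence $\|u_i\|\to\infty$. Passing to a subsequence, we may assume that $s(t_i)\to s_\infty$ and that $v_i:=u_i/\|u_i\|\rightharpoonup v$ in $H$. By \eqref{eq:small} we have $\cE(v)=0$ and
\[
\bigl|Q|u_i|^{p-1}\bigr|_{p'}\le C\cE(u_i)^{1/p'}=o(\|u_i\|).
\]
It follows that
\[
\sup\bigl\{|q_{s(t_i)}(v_i,\psi)|:\ \psi\in H_{n_i},\ \|\psi\|\le1\bigr\}\to0 .
\]
Taking $\psi=v_i$ and using \eqref{eq:garding}, we see that $|v|_2=\lim|v_i|_2>0$. Taking $\psi$ fixed, we see that $q_{s_\infty}(v,\cdot)=0$ on $H$. By Lemma~\ref{lem:ext}, the function $\tilde v$ solves $-\Delta_\alpha\tilde v+V\tilde v-\lambda\tilde v=0$ in $\Omega$, and it vanishes on the ball from $(A1)$. We now use the unique continuation principle: a function in $H^2_{loc}$ of a connected open set which satisfies $|\Delta\tilde v|\le C(|\tilde v|+|\nabla\tilde v|)$ and vanishes on a ball is identically zero, see \cite[Section 17.2]{Ho}. Thus $\tilde v=0$. This means that $v=0$ in $\Omega_-$, $v^\perp=0$ and $A=0$. Hence $v=0$, a contradiction.
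\end{proof}

\begin{lemma}\label{lem:alt}
There is a constant $C_0$, independent of $a$, $E$ and the spaces $H_n$, with the following property. If $(t,u)$ is a critical point of $\Phi_n$ with $\Phi(t,u)\le E$, then $s(t)=1+t^2$ and
\begin{equation}\label{eq:level}
\Phi(t,u)=\Bigl(\frac12-\frac1p\Bigr)\cE(u)+\frac P2s(t).
\end{equation}
If moreover $m^*(t,u)>C_0(1+E)^\nu$, then $\cP_{s(t)}(u)=P$.
\end{lemma}

\begin{proof}
By \eqref{eq:nehari} we have $\frac P2(1+t^2)\le E$ and $\cE(u)\le\frac{2p}{p-2}E$. Hence $s(t')=1+t'^2$ for $t'$ near $t$, and \eqref{eq:level} holds. Furthermore,
\[
0=\partial_t\Phi(t,u)=t\bigl(P-\cP_{s(t)}(u)\bigr).
\]
If $t=0$, then the restriction of the Hessian to $\{0\}\times H_n$ is given by $J_1''(u)$, so Lemma~\ref{lem:index} yields $m^*(t,u)\le1+C(1+\cE(u))^\nu\le C_0(1+E)^\nu$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that, for all large $n$, $\Phi_n$ has a critical point $(t_n,u_n)$ with $\Phi(t_n,u_n)\le E$ and $\cP_{s(t_n)}(u_n)=P$. Then there is a scattering solution with incident amplitude $a$ whose energy is a limit point of the sequence $(\cE(u_n))_n$.
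\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bound} we may assume that $s_n:=s(t_n)\to s_\infty\ge1$ and $u_n\rightharpoonup u$ in $H$. Then $u_n\to u$ in $L^2(\Omega_1)$ and $L^p(\Omega_1)$, and $J_{s_\infty}'(u)=0$. Choose $\psi_n\in H_n$ with $\psi_n\to u$. From $J_{s_n}'(u_n)[u_n-\psi_n]=0$ we obtain $q_{s_n}(u_n,u_n-u)\to0$, and thus $q_{s_n}(u_n-u,u_n-u)\to0$. By \eqref{eq:garding}, $u_n\to u$ in $H$. Hence $\cP_{s_\infty}(u)=P$ and $\cE(u_n)\to\cE(u)$, and Lemma~\ref{lem:ext} applies.
\end{proof}

\section{Scattering solutions of prescribed amplitude}\label{sec:proofs}

In both proofs we apply Proposition~\ref{prop:top} from the appendix to the functions $\Phi_n$, $n\ge n_0$. Its assumption (i) is provided by Proposition~\ref{prop:bound}.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For $a=0$ we take $u=0$, so let $a\ne0$. For an integer $d\ge\max\{2,k\}$ we put
\[
s_0=\frac{\pi(d+1)}k>1,\qquad t_0=\sqrt{s_0-1},\qquad E=\frac P2s_0 .
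\]
Since $E$ grows linearly in $d$ and $\nu<1$, we may choose $d\le C(1+P)^{\nu/(1-\nu)}$ such that
\begin{equation}\label{eq:choice}
d-1>C_0(1+E)^\nu .
\end{equation}
Then $E\le C\bigl(P+P^{1/(1-\nu)}\bigr)$, with $C$ independent of $a$.

We define $\Phi$ by \eqref{eq:Phi} with this value of $E$, so that $s(t_0)=s_0$, and we choose the spaces $H_n$ to contain $Y(d)$. By \eqref{eq:string}, on $Y(d)$ we have $\Phi(t_0,v)=\frac12q_{s_0}(v,v)+E\le E$, and $\Phi(t_0,v)\to-\infty$ as $\|v\|\to\infty$. Since the function $s$ is bounded and $P>0$, there is $\rho_1>0$ such that $\Phi(t,u)\ge0$ for all $t\in\R$ and $\|u\|=\rho_1$.

Hence Proposition~\ref{prop:top} applies with $X_1=H_n$, $X_2=\{0\}$, $Y_1=Y(d)$ and $E_0=0$. It yields a critical point $(t_n,u_n)$ of $\Phi_n$ with $\Phi(t_n,u_n)\le E$ and $m^*(t_n,u_n)\ge d-1$. By \eqref{eq:choice} and Lemma~\ref{lem:alt}, we have $\cP_{s(t_n)}(u_n)=P$ and $\cE(u_n)\le\frac{2p}{p-2}E$. The theorem now follows from Lemma~\ref{lem:limit}.
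\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By $(A3)$ we have $w_{u\circ\sigma}=w_u$ and $J_s(u\circ\sigma)=J_s(u)$. Thus $H$ is the orthogonal sum of the spaces $H^e$ and $H^o$ of functions which are even and odd with respect to $\sigma$, and
\[
J_s(\pm u_1\pm u_2)=J_s(u_1+u_2)\qquad\text{for }u_1\in H^e,\ u_2\in H^o
\]
and all choices of signs. We have $Y(d)\subset H^e$. For $u\in H^o$ we have $w_u=0$, so $J_s(u)=J_1(u)$ does not depend on $s$. In the following, $\tau$ is a large parameter, and constants denoted by $c$, $C$, $c_*$, $C_*$, $K$ do not depend on it. We note that $\frac N\nu=\frac{2p}{p-2}>N$.

In a first step, we set up the linking in $H^o$. Let $h:H\to\R^m$ be given by Lemma~\ref{lem:width}, and put $d_2=m+1\le C\tau^N$ and $\rho_2=\eps\tau^{p/(p-2)}$ with a small fixed $\eps>0$. If $u\in H^o$, $h(u)=0$ and $\|u\|=\rho_2$, then \eqref{eq:garding} gives
\begin{equation}\label{eq:lower}
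J_1(u)\ge\frac12\Bigl(c_1-\frac{C_1}{\tau^2}\Bigr)\rho_2^2-C\Bigl(\frac{\rho_2}\tau\Bigr)^p\ge2c_*\tau^{N/\nu}
\end{equation}
for some $c_*>0$ and all large $\tau$. Next, we choose an open cube $I_0$ inside the ball from $(A1)$ such that $I_0\cap\sigma(I_0)=\varnothing$. Let $Y_2\subset H^o$ consist of the functions $\psi-\psi\circ\sigma$, where $\psi$ lies in the real span of the first $d_2$ Dirichlet eigenfunctions of $-\Delta$ on $I_0$. The corresponding eigenvalues are at most $Cd_2^{2/N}\le C\tau^2$. Hence $\|u\|\le C\tau|u|_2\le C\tau\cE(u)^{1/p}$ on $Y_2$, and
\begin{equation}\label{eq:upper}
J_1(u)\le C\|u\|^2-c\Bigl(\frac{\|u\|}\tau\Bigr)^p\le C_*\tau^{N/\nu}\qquad\text{for }u\in Y_2,
\end{equation}
where we may assume that $C_*\ge c_*$.

In a second step, we choose the remaining data. We put
\[
E_0=c_*\tau^{N/\nu},\qquad E=(C_*+1)\tau^{N/\nu},\qquad d_1=\lceil K\tau^N\rceil,\qquad Y_1=Y(d_1),
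\]
where $K$ is so large that
\begin{equation}\label{eq:choice2}
d_1-1>C_0(1+E)^\nu\qquad\text{for all }\tau\ge1 .
\end{equation}
Let $s_0=\pi(d_1+1)/k$. For large $\tau$ we have $s_0>1$ and $\frac P2s_0\le\tau^{N/\nu}$, and we put $t_0=\sqrt{s_0-1}$. We define $\Phi$ by \eqref{eq:Phi} with the above value of $E$, so that $s(t_0)=s_0$. For $u_1\in Y_1$ and $u_2\in Y_2$, it follows from \eqref{eq:string} and \eqref{eq:upper} that
\[
\Phi(t_0,u_1+u_2)=\frac12q_{s_0}(u_1,u_1)+J_1(u_2)+\frac P2s_0\le E,
\]
and that this expression tends to $-\infty$ as $\|u_1\|+\|u_2\|\to\infty$. The functionals $J_{s(t)}$ are Lipschitz continuous on bounded sets, uniformly in $t$. By \eqref{eq:lower}, there is therefore $\rho_1>0$, depending on $\tau$, such that
\[
\Phi(t,u_1+u_2)\ge E_0
\]
for all $t\in\R$, $u_1\in H^e$ and $u_2\in H^o$ with $\|u_1\|=\rho_1$, $\|u_2\|=\rho_2$ and $h(u_2)=0$.

In the last step, we choose $H_n=H_n^e\oplus H_n^o$ with
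\[
Y(d_1+d_2+1)\subset H_n^e\subset H^e,\qquad Y_2\subset H_n^o\subset H^o ,
\]
and we apply Proposition~\ref{prop:top} with $X_1=H_n^e$ and $X_2=H_n^o$. We obtain a critical point $(t_n,u_n)$ of $\Phi_n$ with $E_0\le\Phi(t_n,u_n)\le E$ and $m^*(t_n,u_n)\ge d_1-1$. By \eqref{eq:choice2} and Lemma~\ref{lem:alt}, $\cP_{s(t_n)}(u_n)=P>0$. In particular $w_{u_n}\ne0$, so the even part of $u_n$ does not vanish. Proposition~\ref{prop:top} therefore also gives $m_1(t_n,u_n)\le d_1+d_2$, so $J_{s(t_n)}''(u_n)$ is not negative definite on $Y(d_1+d_2+1)$. By \eqref{eq:string}, this implies that
\[
s(t_n)\le\frac\pi k(d_1+d_2+1)\le C\tau^N .
\]
Inserting this in \eqref{eq:level}, we find that
\[
\frac{c_*}2\tau^{N/\nu}\le c_*\tau^{N/\nu}-CP\tau^N\le\Bigl(\frac12-\frac1p\Bigr)\cE(u_n)\le(C_*+1)\tau^{N/\nu}
\]
if $\tau$ is larger than a number which does not depend on $n$. By Lemma~\ref{lem:limit}, there is a scattering solution with incident amplitude $a$ whose energy satisfies the same bounds. Since $\tau$ is an arbitrary large real number, the proof is complete.
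\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Here we prove the critical point theorem used in Section~\ref{sec:proofs}. It is a variant of the Morse index estimates for minimax points in \cite{BL,Ta,LS}, adapted to two commuting involutions and to the presence of fixed points.

Let $X=\R\times X_1\times X_2$ with finite-dimensional Euclidean spaces $X_1,X_2$. The group $G=\{\pm1\}^2$ acts on the points $x=(t,u_1,u_2)$ by changing the signs of $u_1$ and $u_2$. For a critical point $x$ of a $C^2$-function on $X$, we denote by $m^*(x)$ the number of nonpositive eigenvalues of the Hessian, and by $m_1(x)$ the maximal dimension of a subspace of $X_1$ on which the Hessian is negative definite.

\begin{proposition}\label{prop:top}
Let $\Phi\in C^2(X)$ be $G$-invariant, let $E_0\le E$, and suppose the following.
\begin{itemize}
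\item[(i)] There is $R>0$ such that $|\nabla\Phi(x)|\ge1$ if $|x|\ge R$ and $\Phi(x)\le E+1$.
\item[(ii)] There are $t_0\in\R$ and subspaces $Y_i\subset X_i$ of dimension $d_i$, with $d_1\ge2$, such that on $\{t_0\}\times Y_1\times Y_2$ we have $\Phi\le E$ and $\Phi(x)\to-\infty$ as $|x|\to\infty$.
\item[(iii)] $\Phi\ge E_0$ on a set $Z$ of one of the following forms, where $\rho_1,\rho_2>0$. Either $X_2=\{0\}$ and $Z=\{x:|u_1|=\rho_1\}$, or $d_2\ge1$ and
\[
Z=\{x:\ |u_1|=\rho_1,\ |u_2|=\rho_2,\ h(u_2)=0\}
\]
with an odd continuous map $h:X_2\to\R^{d_2-1}$.
\end{itemize}
Then $\Phi$ has a critical point $x=(t,u_1,u_2)$ such that $E_0\le\Phi(x)\le E$, $m^*(x)\ge d_1-1$, and, if $u_1\ne0$, also $m_1(x)\le d_1+d_2$.
\end{proposition}

\begin{proof}
We call a critical point \emph{low} if $m^*\le d_1-2$, and \emph{high} if $u_1\ne0$ and $m_1>d_1+d_2$. Suppose by contradiction that all critical points with values in $[E_0,E]$ are low or high. Both properties are open conditions on the point and the Hessian. By (i) and compactness, there is thus $\eta\in(0,\frac14)$ such that, for every $\Psi$ with $\|\Psi-\Phi\|_{C^2(X)}<\eta$, all critical points of $\Psi$ with values in $[E_0-\eta,E+\eta]$ are low or high for $\Psi$. We note that $|\nabla\Psi(x)|\ge\frac34$ if $|x|\ge R$ and $\Psi(x)\le E+\frac12$.

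\smallskip
\noindent{\bf Step 1:} \emph{There is a $G$-invariant function $\Psi$ as above whose critical points in $\overline{B_R(0)}$ are nondegenerate, and which is a quadratic polynomial near each of them.}

We first add to $\Phi$ the term $\chi(|x|)\bigl(\delta t+\langle A_1u_1,u_1\rangle+\langle A_2u_2,u_2\rangle\bigr)$, where $\chi$ is a cut-off function equal to $1$ on $[0,R+1]$, and where $\delta\in\R$ and the symmetric matrices $A_i$ are small. We divide $B_{R+1}(0)$ into strata according to which of $u_1,u_2$ vanish. The gradient of the restriction to a stratum is of class $C^1$, and its derivative with respect to $(\delta,A_1,A_2)$ is onto. By the parametric form of Sard's theorem, for almost all parameters the critical points of the restriction are nondegenerate, and so there are at most countably many of them. By symmetry, the full Hessian at such a point is the direct sum of the Hessian of the restriction and of the blocks $\partial_{u_i}^2\Phi+2A_i$ belonging to the vanishing components. The points do not depend on these matrices $A_i$, so the blocks are invertible for almost all of them. By Fubini's theorem, for almost all parameters all critical points in $B_{R+1}(0)$ are nondegenerate.

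Near each of the finitely many critical points $x_0$ in $\overline{B_R(0)}$, we then subtract the remainder of the second order Taylor expansion, multiplied by a radial cut-off function at a small scale. This change is $G$-invariant and tends to zero in $C^2$ with the scale. It changes the gradient by $o(|x-x_0|)$ and therefore creates no new critical points.

\smallskip
\noindent{\bf Step 2:} \emph{A minimax value.}

Let $D=D_1\times D_2$, where $D_i\subset Y_i$ is the closed ball of radius $R_1>\max\{\rho_1,\rho_2\}$, and $R_1$ is so large that $\Phi(t_0,\cdot)\le E_0-2$ on $\partial D$. We call a pair $(\gamma,K)$ \emph{admissible} if
\begin{itemize}
\item $\gamma:D\to X$ is Lipschitz continuous and $G$-equivariant, with $\gamma(v)=(t_0,v)$ for $v\in\partial D$;
\item $K\subset X$ is compact and can be covered by $O(\eps^{2-d_1})$ balls of radius $\eps$ as $\eps\to0$.
\end{itemize}
The second property is preserved under Lipschitz maps and finite unions. We claim that
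\begin{equation}\label{eq:link}
(\gamma(D)\setminus K)\cap Z\ne\varnothing\qquad\text{for every admissible pair.}
\end{equation}

For fixed $u_1$ with $|u_1|=\rho_1$, the linear maps $\Lambda:X_1\to\R^{d_1-1}$ with $\|\Lambda\|\le1$ and $|\Lambda u_1|\le2\eps$ form a set of measure $O(\eps^{d_1-1})$. By the covering property, those $\Lambda$ for which $\Lambda u_1$ vanishes somewhere on $K\cap Z$ form a null set. We fix $\Lambda$ outside this set. It then suffices to find a zero on $\gamma(D)$ of the map
\[
F(x)=\bigl(\Lambda u_1,\ h(u_2),\ |u_1|-\rho_1,\ |u_2|-\rho_2\bigr).
\]
Here and in the rest of this step, all entries with index $2$, including $h(u_2)$, are omitted if $X_2=\{0\}$. We use the parity argument behind the Borsuk--Ulam theorem for products of spheres, cf.\ \cite{Ra}. Let $S_i$ be the unit sphere of $Y_i$. By equivariance, the map $(e_1,e_2,r_1,r_2)\mapsto F(\gamma(r_1e_1,r_2e_2))$ defines a section of a vector bundle of rank $d_1+d_2$ over
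\[
(S_1/\pm)\times(S_2/\pm)\times[0,R_1]^2,
\]
which is a compact manifold with corners of dimension $d_1+d_2$. The component $|u_i|-\rho_i$ is negative for $r_i=0$, by equivariance, and positive for $r_i=R_1$. Hence no zeros occur on the boundary along the linear homotopy to the section $(e_1',e_2',r_1-\rho_1,r_2-\rho_2)$, where $e_i'$ consists of the first $d_i-1$ coordinates of $e_i$. The latter section has exactly one zero, and this zero is transversal. By the homotopy invariance of the number of zeros modulo $2$, our section also has a zero. This proves \eqref{eq:link}.

By \eqref{eq:link}, (ii) and (iii), we have
\[
c:=\inf_{(\gamma,K)\text{ admissible}}\ \sup_{\gamma(D)\setminus K}\Psi\ \in\ [E_0-\eta,E+\eta].
\]
Moreover, $\Psi(t_0,\cdot)<c-1$ on $\partial D$.

\smallskip
\noindent{\bf Step 3:} \emph{Deformation below the level $c$.}

The set $\Sigma$ of critical points of $\Psi$ at the level $c$ is finite, possibly empty, and each of its points is low or high. We fix $\rho>0$ such that the balls $B_{2\rho}(x_0)$, $x_0\in\Sigma$, are disjoint, and such that on each of them $\Psi$ is a quadratic polynomial and larger than $c-1$. In such a ball we write $x=x_0+\xi+\zeta$, where $\xi$ and $\zeta$ lie in the negative and positive spectral subspaces $X^-(x_0)$ and $X^+(x_0)$ of the Hessian. For sufficiently small $\kappa\in(0,\frac14)$ we have
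\begin{equation}\label{eq:cone}
|\xi|\ge\kappa\rho\qquad\text{if }\ \tfrac\rho2\le|x-x_0|\le\rho\ \text{ and }\ \Psi(x)\le c+\kappa\rho^2 .
\end{equation}
Let $\cN$ be the union of the open balls $B_{\kappa\rho}(x_0)$, $x_0\in\Sigma$. By the standard deformation lemma, there are $\eps\in(0,\kappa\rho^2)$ and a map $\varphi:X\to X$ with
\[
\varphi\bigl(\{\Psi\le c+\eps\}\setminus\cN\bigr)\subset\{\Psi\le c-\eps\},\qquad\varphi=\mathrm{id}\ \text{ on }\{\Psi\le c-1\}.
\]
We may take for $\varphi$ a time map of the flow of $-\nabla\Psi/(1+|\nabla\Psi|)$, multiplied by a cut-off function of $\Psi$. Then $\varphi$ is locally Lipschitz continuous and equivariant.

We choose an admissible pair with $\Psi\le c+\frac\eps2$ on $\gamma(D)\setminus K$, and we may assume that $K\subset\gamma(D)$. We now define a map $g:\gamma(D)\to X$ which is the identity outside the balls $B_\rho(x_0)$, $x_0\in\Sigma$, and which maps the points of each of these balls into its closure.

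\emph{Case 1: $x_0$ is low.} We put $g(x)=x_0+\xi+\beta(|x-x_0|)\zeta$, where $\beta$ is a fixed Lipschitz function with values in $[0,1]$ such that $\beta=0$ on $[0,\frac\rho2]$ and $\beta=1$ on $[\rho,\infty)$. Then $\Psi(g(x))\le\Psi(x)$. If $|x-x_0|\le\frac\rho2$, then $g(x)$ lies in the disc
\[
K_{x_0}=\{x_0+\xi:\ \xi\in X^-(x_0),\ |\xi|\le\rho\},
\]
whose dimension is at most $d_1-2$. For all other $x\in(\gamma(D)\setminus K)\cap B_\rho(x_0)$ we have $g(x)\notin\cN$ by \eqref{eq:cone}.

\emph{Case 2: $x_0$ is high and not low.} Let $W$ be the space of vectors in $X^-(x_0)$ which are fixed by the isotropy group of $x_0$. The Hessian commutes with this group, so it leaves $W$ invariant. Since the $X_1$-component of $x_0$ is not zero, the isotropy group fixes $X_1$. Hence the orthogonal projection onto $X^-(x_0)$ maps $X_1$ into $W$. It is injective on every subspace on which the Hessian is negative definite, and therefore
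\[
\dim W\ge m_1(x_0)>d_1+d_2=\dim D .
\]
Let $\pr$ be the orthogonal projection onto $W$. Since $\gamma$ is Lipschitz continuous, $\pr(\gamma(D)-x_0)$ is a compact null set in $W$. We choose a small vector $v\in W$ outside this set and put
\[
g(x)=x+\bigl(\rho-|x-x_0|\bigr)\frac{\pr(x-x_0)-v}{|\pr(x-x_0)-v|}\qquad\text{for }x\in\gamma(D)\cap B_\rho(x_0).
\]
The vector $g(x)-v-x_0$ arises from $x-v-x_0$ by lengthening its $W$-component by $\rho-|x-x_0|$. Consequently $\Psi(g(x)-v)\le\Psi(x-v)$ and
\[
|g(x)-v-x_0|\ge\max\bigl\{|x-v-x_0|,\ \rho-|x-x_0|\bigr\}\ge\frac\rho2-|v| .
\]
If $v$ is small enough, it follows that $\Psi(g(x))\le\Psi(x)+\frac\eps2$ and $g(x)\notin\cN$. We choose $v$ for one point of each $G$-orbit and transport it to the other points by the action. This is consistent because $v$ is fixed by the isotropy group and $\gamma(D)$ is invariant.

The resulting map $g$ is Lipschitz continuous and equivariant, and it fixes the points of $\gamma(\partial D)$. Let $K'$ be the union of $g(K)$ and of the discs $K_{x_0}$ from Case 1. By construction,
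\[
g(\gamma(D))\setminus K'\subset\{\Psi\le c+\eps\}\setminus\cN .
\]
Hence $(\varphi\circ g\circ\gamma,\varphi(K'))$ is an admissible pair, and $\Psi\le c-\eps$ on $\varphi(g(\gamma(D)))\setminus\varphi(K')$. This contradicts the definition of $c$.
\end{proof}

\end{document}
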